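\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{indentfirst}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bQ}{\mathbf{Q}}

\begin{document}
\title{\Large\bf A short proof of ergodicity for the stochastic two-phase Stefan problem with pure jump L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{130mm}
{\bf Abstract.} Ge, Shang, Zhai and Zhang proved that the two-phase Stefan problem with additive pure jump L\'evy noise is well posed and has a unique invariant measure, carried by the states whose temperature lies in $H_0^1$. We give a short proof of these results. It uses no regularization of the operator, no It\^o formula and no irreducibility theorem. It also gives more: a single jump profile can be enough for uniqueness, the law of the solution converges without time averaging from every initial law, and any two solutions synchronize almost surely.

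\vspace{3mm}{\bf Keywords.} Stochastic two-phase Stefan problem; Pure jump L\'evy noise; Ergodicity; Gradient flow; Two-point motion; Synchronization.
\end{minipage}
\end{center}

\section{Introduction}
This paper concerns the long time behaviour of the two-phase Stefan problem with a random heat source, written in enthalpy form:
\begin{equation}\label{eq}
\begin{cases}
dX(t)=\Delta\beta(X(t))\,dt+dL_t\quad\text{in }(0,\infty)\times D,\\
X(0)=x\ \text{ in }D,\qquad \beta(X)=0\ \text{ on }(0,\infty)\times\partial D,
\end{cases}
\end{equation}
where $L$ is a pure jump L\'evy process in $L^2(D)$ and, for constants $a,\rho>0$,
\[
\beta(r)=\begin{cases}ar,&r<0,\\ 0,&0\le r\le\rho,\\ r-\rho,&r>\rho.\end{cases}
\]
Here $X$ is the enthalpy, $\beta(X)$ the temperature and $\rho$ the latent heat. The flat part of $\beta$ is the obstacle to ergodicity: without noise, every state with $0\le x\le\rho$ is an equilibrium.

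\vskip 0.3cm
For Wiener noise, strong solutions and invariant measures were constructed by Barbu and Da Prato \cite{BD}; see also \cite{BDR}. Wu and Zhai \cite{WZ} proved well-posedness for a class of equations with square integrable jump noise that includes the Stefan nonlinearity. Neu\ss{} \cite{Neuss} obtained unique ergodicity for a related one-dimensional equation with Wiener noise, whose nonlinearity also has a flat part.

The theorems reproved here are due to Ge, Shang, Zhai and Zhang \cite[Section 2.2]{GSZZ}, and theirs is the only earlier proof known to us. They construct the solution and the invariant measure through viscous Yosida-type approximations, and locate the support of the measure by a further limiting argument. For uniqueness they pass to a second semigroup on $H^{-1}(D)$, and combine the irreducibility theorem of \cite{WYZZ} with the $e$-property criterion of \cite{KSS}. None of these results is used below.

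\vskip 0.3cm
The proof has three parts.

\vskip 0.3cm
$\bullet$ Existence and uniqueness of the solution. The solution depends continuously on the noise path, measured in $L^2(0,T;L^2(D))$. So we replace $L$ by a step function, run the deterministic flow between the steps, and take a limit path by path. One discrete supermartingale gives all the regularity.

\vskip 0.3cm
$\bullet$ Uniqueness of invariant measures. Two solutions with the same noise never move apart in $H^{-1}(D)$. In a stationary regime their distance is therefore constant, which forces both to take values in $[0,\rho]$ wherever they differ. Repeating one jump pushes them out of this interval, so they cannot differ.

\vskip 0.3cm
$\bullet$ Existence and support of the invariant measure. The same supermartingale bounds the time averages of a power of $\|\beta(X)\|_{H_0^1}$. This functional has compact sublevel sets in $H^{-1}(D)$, so the Krylov--Bogoliubov argument gives existence and support together.

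\vskip 0.3cm
Several ingredients are borrowed. The gradient structure in $H^{-1}(D)$ is due to Brezis \cite{Br71}, and Gess \cite{Gess} used the potential of a gradient drift to obtain strong solutions of stochastic equations. Subtracting an additive noise and splitting the drift from the noise are classical devices \cite{BT,BGR}. Taking a fractional power of the energy to handle heavy tails comes from \cite{DXZ}, and is also done in \cite{GSZZ}. For the two-point motion and synchronization see \cite{Bax,FGS}. Our constant distance argument is a stochastic version of the fact that a contraction semigroup acts isometrically on its $\omega$-limit sets \cite{DS}.

\vskip 0.3cm
Section 2 contains the setting and the statements. Section 3 proves well-posedness and the Markov property, and Section 4 proves ergodicity. We write $C$ for constants that depend only on $a,\rho,D$ and the noise.

\section{Framework and the main results}
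\subsection{Stochastic Stefan problem}
Let $D\subset\mathbb{R}^d$ be a bounded smooth domain. We abbreviate $L^2(D)$, $H_0^1(D)$, $H^{-1}(D)$ to $L^2$, $H_0^1$, $H^{-1}$. The inner product and norm of $L^2$ are $\langle\cdot,\cdot\rangle$ and $|\cdot|_2$. The norm of $H_0^1$ is $\|u\|_1=|\nabla u|_2$, and its dual $H^{-1}$ has inner product $\langle\cdot,\cdot\rangle_{-1}$ and norm $\|\cdot\|_{-1}$. Then $-\Delta$ is an isometry of $H_0^1$ onto $H^{-1}$, and
\begin{equation}\label{dual}
\langle-\Delta b,v\rangle_{-1}=\langle b,v\rangle,\qquad b\in H_0^1,\ v\in L^2.
\end{equation}
Closed balls of $L^2$ are compact in $H^{-1}$. Hence $L^2$ is a Borel subset of $H^{-1}$, and the two norms define the same Borel sets in $L^2$. Put
\[
Ax=-\Delta\beta(x),\qquad D(A)=\{x\in L^2:\ \beta(x)\in H_0^1\}.
\]

Let $(\Omega,\mathcal F,(\mathcal F_t),\PP)$ satisfy the usual conditions. Let $\nu$ be a $\sigma$-finite measure on $L^2$ with $\nu(\{0\})=0$ and $\int(|z|_2^2\wedge1)\,\nu(dz)<\infty$. Let $N$ be an $(\mathcal F_t)$-Poisson random measure with intensity $\nu(dz)ds$, and let $\tilde N$ be its compensated version. The noise is the c\`adl\`ag process
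\[
L_t=\tilde L_t+\int_0^t\!\!\int_{|z|_2>1}z\,N(dzds),\qquad
\tilde L_t=\int_0^t\!\!\int_{|z|_2\le1}z\,\tilde N(dzds).
\]
Let $S_\nu$ be the topological support of $\nu$ in $L^2$. The hypotheses of \cite{GSZZ} are:

\smallskip
\noindent(\textbf{C1}) $\int_{|z|_2>1}|z|_2^\alpha\,\nu(dz)<\infty$ for some $\alpha\in(0,2)$.

\noindent(\textbf{C2}) Finite sums of elements of $S_\nu$, with repetitions allowed, are dense in $L^2$.

\smallskip
\noindent In place of (\textbf{C2}) we need only:

\smallskip
\noindent(\textbf{C2}$'$) There is no set $B\subset D$ of positive Lebesgue measure on which every $z\in S_\nu$ vanishes a.e.

\smallskip
\noindent Condition (\textbf{C2}) implies (\textbf{C2}$'$), since the indicator of such a set would be orthogonal to all the sums. Condition (\textbf{C1}) stays true when $\alpha$ is lowered, so we always take $\alpha\le1$.

\subsection{Main results}
\begin{defn}\label{def}
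Let $x\in L^2$, and let $\ell:[0,\infty)\to L^2$ be c\`adl\`ag with $\ell(0)=0$. A path $u:[0,\infty)\to L^2$ \emph{solves} $(x,\ell)$ if $u\in L^\infty(0,T;L^2)$ and $\beta(u)\in L^2(0,T;H_0^1)$ for all $T>0$, and
\[
u(t)=x+\int_0^t\Delta\beta(u(s))\,ds+\ell(t)\qquad\text{for all }t\ge0.
\]
A \emph{strong solution} of \eqref{eq} is an adapted, $H^{-1}$-valued c\`adl\`ag process that almost surely solves $(x,L)$.
\end{defn}

This is the notion of strong solution used in \cite{GSZZ}. The first theorem needs none of the conditions above.

\begin{thm}\label{thmA}
For every $x\in L^2$, equation \eqref{eq} has a unique strong solution $X(\cdot,x)$. These solutions form a Markov process on $L^2$.
\end{thm}

Let $Q_t\varphi(x)=\E\varphi(X(t,x))$ for bounded Borel $\varphi$ on $L^2$, and let $Q_t^*$ be the dual action on probability measures.

\begin{thm}\label{thmB}
Assume {\rm(\textbf{C1})} and {\rm(\textbf{C2}$'$)}; in particular, {\rm(\textbf{C1})} and {\rm(\textbf{C2})} suffice. Then:

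{\rm(i)} $(Q_t)$ has exactly one invariant probability measure $\mu$, and $\mu(D(A))=1$.

{\rm(ii)} For every probability measure $\lambda$ on $L^2$, we have $Q_t^*\lambda\Rightarrow\mu$ as $t\to\infty$, weakly as measures on $H^{-1}$. Consequently $\frac1T\int_0^TQ_t^*\lambda\,dt\Rightarrow\mu$ as $T\to\infty$.

{\rm(iii)} For all $x,y\in L^2$, $\|X(t,x)-X(t,y)\|_{-1}\to0$ almost surely as $t\to\infty$.
\end{thm}

The ergodic theorem of \cite{GSZZ} consists of (i) and the time-averaged statement in (ii), under (\textbf{C1}) and (\textbf{C2}), for initial laws with a finite moment of order $\alpha$.

\subsection{Examples of pure jump noise}
Theorem \ref{thmB} covers every noise allowed in \cite{GSZZ}. It also covers noises of rank one, for which (\textbf{C2}) fails. Fix $e\in L^2$ with $e\ne0$ a.e. Then (\textbf{C1}) and (\textbf{C2}$'$) hold for the Poisson noise $\nu=\delta_e$. They also hold for the stable noise whose intensity is the image of $|r|^{-1-\gamma}dr$, $0<\gamma<2$, under $r\mapsto re$.

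\section{Existence and uniqueness of solutions}
\subsection{The deterministic equation}
Let $K=\max\{a,1\}$, the Lipschitz constant of $\beta$. Define
\[
\Phi(x)=\int_D\int_0^{x(\xi)}\beta(r)\,dr\,d\xi\quad(x\in L^2),\qquad
\Psi(x)=\|\beta(x)\|_1=\|Ax\|_{-1}\quad(x\in D(A)),
\]
and extend both functionals by $+\infty$ to the rest of $H^{-1}$. Since $0\le\beta'\le K$, for $x,y,z\in L^2$ we have
\begin{gather}
|\beta(x)-\beta(y)|_2^2\le K\langle\beta(x)-\beta(y),x-y\rangle,\label{coco}\\
0\le\Phi(x+z)-\Phi(x)-\langle\beta(x),z\rangle\le\tfrac K2|z|_2^2.\label{taylor}
\end{gather}
The integral $\int_0^r\beta$ equals $\beta(r)^2/(2a)$ for $r<0$ and $\beta(r)^2/2$ for $r\ge0$. Together with $|r|\le C(1+|\beta(r)|)$ and Poincar\'e's inequality, this gives
\begin{equation}\label{size}
|\beta(x)|_2^2\le2K\Phi(x),\qquad |x|_2^2\le C(1+\Phi(x)),\qquad \Phi(x)\le C\Psi(x)^2.
\end{equation}

\begin{lem}\label{stab}
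Let $u_i$ solve $(x_i,\ell_i)$ for $i=1,2$. Then $v=(u_1-\ell_1)-(u_2-\ell_2)$ is locally absolutely continuous in $H^{-1}$, $v(0)=x_1-x_2$, and for a.e.\ $t$,
\begin{equation}\label{key}
\frac d{dt}\|v\|_{-1}^2\le-\frac1K|\beta(u_1)-\beta(u_2)|_2^2+K|\ell_1-\ell_2|_2^2.
\end{equation}
\end{lem}
\begin{proof}
Put $b=\beta(u_1)-\beta(u_2)$, so that $v(t)=x_1-x_2+\int_0^t\Delta b\,ds$. By \eqref{dual} and \eqref{coco},
\[
\frac d{dt}\|v\|_{-1}^2=-2\langle b,u_1-u_2\rangle+2\langle b,\ell_1-\ell_2\rangle
\le-\frac2K|b|_2^2+\frac1K|b|_2^2+K|\ell_1-\ell_2|_2^2.\qedhere
\]
\end{proof}

\begin{lem}\label{convex}
On $H^{-1}$, the functional $\Phi$ is convex and lower semicontinuous, and $\partial\Phi=A$. The sets $\{\Psi\le R\}$ are compact in $H^{-1}$; in particular $\Psi$ is lower semicontinuous.
\end{lem}
\begin{proof}
By \eqref{taylor}, $\Phi$ is convex and continuous on $L^2$. By \eqref{size} its sublevel sets are bounded in $L^2$. They are thus weakly compact in $L^2$ and compact in $H^{-1}$, which gives lower semicontinuity.

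Let $x\in L^2$ and $b\in H_0^1$. By \eqref{dual}, $-\Delta b\in\partial\Phi(x)$ means that $\Phi(x+z)\ge\Phi(x)+\langle b,z\rangle$ for all $z\in L^2$. By \eqref{taylor} this holds exactly when $b=\beta(x)$. So $\partial\Phi=A$.

By \eqref{size}, $\{\Psi\le R\}$ lies in a sublevel set of $\Phi$, so it remains to see that it is closed. Let $x_n\to x$ in $H^{-1}$ with $\|Ax_n\|_{-1}\le R$, and let $\eta$ be a weak limit point of $(Ax_n)$. Passing to the limit in $\Phi(y)\ge\Phi(x_n)+\langle Ax_n,y-x_n\rangle_{-1}$ gives $\eta\in\partial\Phi(x)$. Hence $\Psi(x)=\|\eta\|_{-1}\le R$.
\end{proof}

We use the basic theorem on gradient flows \cite[Th\'eor\`emes 3.4 and 3.6]{Br73}:

\smallskip
\emph{Let $\varphi$ be a convex, lower semicontinuous function from a Hilbert space $H$ to $(-\infty,\infty]$, and let $\varphi(x)<\infty$. Then there is $u\in W^{1,2}_{\rm loc}([0,\infty);H)$ with $u(0)=x$ and $-u'\in\partial\varphi(u)$ a.e. The function $\varphi(u)$ is locally absolutely continuous on $[0,\infty)$, with derivative $-\|u'\|_H^2$.}

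\smallskip
\noindent Applied to $\Phi$ on $H^{-1}$, it gives for each $x\in L^2$ a path $t\mapsto S(t)x$ that solves $(x,0)$ and satisfies
\begin{equation}\label{energy}
\frac d{dt}\Phi(S(t)x)=-\Psi(S(t)x)^2\qquad\text{for a.e. }t.
\end{equation}
By Lemma \ref{stab}, the map $S(t)$ does not increase $H^{-1}$ distances.

\subsection{Approximating equations}
Given $(x,\ell)$, put $\ell^n(t)=\ell(\lfloor nt\rfloor/n)$. Define $u^n$ by $u^n(0)=x$ and, for $k\ge0$,
\begin{align*}
u^n(t)&=S(t-\tfrac kn)u^n(\tfrac kn),\qquad \tfrac kn\le t<\tfrac{k+1}n,\\
u^n(\tfrac{k+1}n)&=S(\tfrac1n)u^n(\tfrac kn)+\ell(\tfrac{k+1}n)-\ell(\tfrac kn).
\end{align*}
Then $u^n$ solves $(x,\ell^n)$. The paths $\ell^n$ converge to $\ell$ at its continuity points, and hence, by bounded convergence, in $L^2(0,T;L^2)$. By Lemma \ref{stab}, $u^n-\ell^n$ is a Cauchy sequence in $C([0,T];H^{-1})$ for every $T$. We may therefore define
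\[
F(x,\ell)=\ell+\lim_{n\to\infty}(u^n-\ell^n).
\]
This path is c\`adl\`ag in $H^{-1}$, and it has the following properties.

\smallskip
(a) $u^n\to F(x,\ell)$ in $L^2(0,T;H^{-1})$, and in $H^{-1}$ at each continuity point of $\ell$.

(b) $F(x,\ell)(t)$ is a measurable function of $x$ and $\ell|_{[0,t]}$. Indeed, $u^n(t)$ depends continuously, in the $H^{-1}$ metric, on $x$ and finitely many values of $\ell|_{[0,t]}$.

(c) If $u$ solves $(x,\ell)$, then $u=F(x,\ell)$. To see this, apply Lemma \ref{stab} to $u$ and $u^n$.

\smallskip
Set $X(\cdot,x)=F(x,L)$. This process is adapted by (b), and by (c) it is the only possible strong solution. To show that it is one, we use $U=(1+\Phi)^{\alpha/2}$.

\begin{lem}\label{kick}
Under {\rm(\textbf{C1})} there is $\kappa<\infty$ such that $\E U(x+L_h)\le U(x)+\kappa h$ for all $x\in L^2$ and $h>0$.
\end{lem}
\begin{proof}
By \eqref{taylor} and the first bound in \eqref{size}, $\Phi(x+z)\le\big(\sqrt{\Phi(x)}+\sqrt{K/2}\,|z|_2\big)^2$. Since $\alpha\le1$, it follows that $U(x+z)\le U(x)+K|z|_2^\alpha$. Adding the large jumps one at a time, we get
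\[
\E U(x+L_h)\le\E U(x+\tilde L_h)+Kh\int_{|z|_2>1}|z|_2^\alpha\,\nu(dz).
\]
The variable $\tilde L_h$ is centred, and $\E|\tilde L_h|_2^2=h\int_{|z|_2\le1}|z|_2^2\,\nu(dz)$. So Jensen's inequality and \eqref{taylor} give
\[
\E U(x+\tilde L_h)\le(1+\Phi(x)+Ch)^{\alpha/2}\le U(x)+Ch.\qedhere
\]
\end{proof}

\begin{prop}\label{exist}
For every $x\in L^2$, the process $X=X(\cdot,x)$ almost surely solves $(x,L)$. Under {\rm(\textbf{C1})} we have moreover
\begin{equation}\label{avg}
\E\int_0^T\Psi(X(t))^\alpha\,dt\le C(U(x)+T),\qquad T=1,2,\dots
\end{equation}
\end{prop}
\begin{proof}
Fix an integer $T\ge1$, and write $X^n$ for the path $u^n$ built from $(x,L)$. We assume (\textbf{C1}) in the first two steps.

\smallskip
\textbf{Step 1: A priori estimates.} Put $G=\frac\alpha2(1+\Phi)^{\alpha/2-1}\Psi^2$ on $L^2$. By \eqref{energy}, $\frac d{dt}U(S(t)y)=-G(S(t)y)$ for $y\in L^2$. Hence the nonnegative variables
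\[
M_k=U(X^n(\tfrac kn))+\int_0^{k/n}G(X^n(s))\,ds+\kappa\big(T-\tfrac kn\big),\qquad 0\le k\le nT,
\]
satisfy
\[
M_{k+1}-M_k=U\big(Y_k+L_{(k+1)/n}-L_{k/n}\big)-U(Y_k)-\frac\kappa n,\qquad Y_k=S(\tfrac1n)X^n(\tfrac kn).
\]
As $Y_k$ is $\mathcal F_{k/n}$-measurable, Lemma \ref{kick} shows that $(M_k)$ is a supermartingale. Put $R_n=\max_kM_k$. Taking expectations, and using the maximal inequality for nonnegative supermartingales, we obtain
\begin{equation}\label{super}
\E\int_0^TG(X^n)\,dt\le U(x)+\kappa T,\qquad \PP(R_n>R)\le\frac{U(x)+\kappa T}R.
\end{equation}
Since $U(X^n)$ does not increase between grid points, $R_n$ bounds both $\sup_{t\le T}U(X^n(t))$ and $\int_0^TG(X^n)\,dt$. Now $\Psi^2=\frac2\alpha U^{2/\alpha-1}G$, so by \eqref{size},
\begin{equation}\label{path}
\sup_{t\le T}|X^n(t)|_2^2+\int_0^T\Psi(X^n)^2\,dt\le CR_n^{2/\alpha}.
\end{equation}

\smallskip
\textbf{Step 2: Taking limits.} By \eqref{super} and Fatou's lemma, $\liminf_nR_n<\infty$ almost surely. Fix such an $\omega$, and a subsequence along which $R_n$ is bounded. By (a) and \eqref{path}, $X(t)$ stays in a closed ball of $L^2$ at the continuity points of $L$ in $[0,T]$. By right continuity it stays there on all of $[0,T)$. Lower semicontinuity of $\Psi$ and Fatou's lemma give $\int_0^T\Psi(X)^2\,dt<\infty$. By \eqref{coco}, the Cauchy--Schwarz inequality and (a),
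\[
\int_0^T|\beta(X^n)-\beta(X)|_2^2\,dt\le K\int_0^T\big(\Psi(X^n)+\Psi(X)\big)\|X^n-X\|_{-1}\,dt\to0.
\]
So $\beta(X^n)$, which is bounded in $L^2(0,T;H_0^1)$, converges weakly there to $\beta(X)$. We can now pass to the limit in $X^n(t)-L^n(t)=x+\int_0^t\Delta\beta(X^n)\,ds$ for every $t\le T$. As $T$ is arbitrary, $X$ almost surely solves $(x,L)$.

Where $\Psi\ge1$, \eqref{size} gives $1+\Phi\le C\Psi^2$ and hence $\Psi^\alpha\le CG$. Thus $\Psi^\alpha\le1+CG$ on $L^2$. The first bound in \eqref{super} now gives \eqref{avg} for $X^n$. It passes to $X$ by (a), lower semicontinuity of $\Psi$ and Fatou's lemma.

\smallskip
\textbf{Step 3: General noise.} For an integer $m\ge1$, let $L^{[m]}$ be $L$ with the jumps of norm larger than $m$ deleted. This noise satisfies (\textbf{C1}), so $F(x,L^{[m]})$ almost surely solves $(x,L^{[m]})$. Almost surely $L=L^{[m]}$ on $[0,T]$ for all large $m$, and then $X=F(x,L^{[m]})$ on $[0,T]$ by (b).
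\end{proof}

\subsection{Markov property in $L^2(D)$}
\begin{proof}[Proof of Theorem \ref{thmA}]
Existence is Proposition \ref{exist}, and uniqueness follows from Lemma \ref{stab}. Fix $s\ge0$ and put $L'=L_{s+\cdot}-L_s$. Almost surely $X(s+\cdot,x)$ solves $(X(s,x),L')$, so by (c),
\begin{equation}\label{flow}
X(s+t,x)=F(X(s,x),L')(t).
\end{equation}
The process $L'$ is independent of $\mathcal F_s$ and has the law of $L$. By (b), it follows that $\E[\varphi(X(s+t,x))\,|\,\mathcal F_s]=Q_t\varphi(X(s,x))$ for every bounded Borel $\varphi$ on $L^2$.
\end{proof}

\section{Ergodicity}
Let $E$ be the set $L^2$ with the metric of $H^{-1}$. It is a separable metric space, and completeness will not be needed. For $w=(x,y)\in E^2$ consider the two-point motion
\[
\bX(t,w)=(X(t,x),X(t,y)).
\]
By \eqref{flow} it is a Markov process; call its semigroup $(\bQ_t)$. By Lemma \ref{stab}, almost surely
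\begin{equation}\label{mono}
t\mapsto\|X(t,x)-X(t,y)\|_{-1}\quad\text{is nonincreasing.}
\end{equation}
Applying \eqref{mono} in each coordinate and using dominated convergence, we see that $\bQ_t$ maps $C_b(E^2)$ into itself. We will use the bounded continuous function $g(x,y)=\arctan\|x-y\|_{-1}$.

\subsection{Uniqueness of invariant measure}
We show that a stationary two-point motion stays on the diagonal. In this subsection, $\pi$ is an invariant probability measure of $(\bQ_t)$ and $\Sigma$ is its topological support in $E^2$. Thus $\Sigma$ is closed in $E^2$ and $\pi(\Sigma)=1$.

\begin{lem}\label{jump}
If $(x,y)\in\Sigma$ and $z\in S_\nu$, then $(x+z,y+z)\in\Sigma$.
\end{lem}
\begin{proof}
Let $f$ be the distance to $\Sigma$ in $H^{-1}\times H^{-1}$. By invariance, for $\pi$-a.e.\ $w$ we have almost surely $f(\bX(t,w))=0$ for all rational $t$, and so for all $t$ by right continuity. At an atom $(z,t)$ of $N$ we have $\bX(t,w)=\bX(t-,w)+(z,z)$. The compensation formula, which says that a nonnegative predictable function has the same expected integral against $N(dzdt)$ and $\nu(dz)dt$, gives
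\begin{align*}
0&=\E\int_0^1\!\!\int f\big(\bX(t-,w)+(z,z)\big)\,N(dzdt)\\
&=\E\int_0^1\!\!\int f\big(\bX(t,w)+(z,z)\big)\,\nu(dz)\,dt.
\end{align*}
Here we also used that $\bX(t-,w)=\bX(t,w)$ for a.e.\ $t$. Integrating in $w$ and using invariance again,
\[
\iint f(w+(z,z))\,\nu(dz)\,\pi(dw)=0.
\]
The integrand is nonnegative and continuous on $E^2\times L^2$, so it vanishes on $\Sigma\times S_\nu$.
\end{proof}

\begin{prop}\label{diag}
Under {\rm(\textbf{C2}$'$)}, every $(x,y)\in\Sigma$ satisfies $x=y$.
\end{prop}
\begin{proof}
Let $(x,y)\in\Sigma$ and $B=\{\xi\in D:x(\xi)\ne y(\xi)\}$. We first prove that
\begin{equation}\label{mushy}
0\le x\le\rho\quad\text{a.e. on }B.
\end{equation}
The function $g-\bQ_1g$ is continuous, is nonnegative by \eqref{mono}, and has $\pi$-integral zero. So it vanishes on $\Sigma$, and therefore
\[
\|X(1,x)-X(1,y)\|_{-1}=\|x-y\|_{-1}\quad\text{almost surely.}
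\]
Fix an $\omega$ for which this holds and both paths solve their equations. By \eqref{key}, $\beta(X(t,x))=\beta(X(t,y))$ for a.e.\ $t\le1$. Subtracting the two equations then gives $X(t,x)-X(t,y)=x-y$ for $t\le1$. But $\beta$ takes the same value at two distinct numbers only if both lie in $[0,\rho]$. Hence, for a.e.\ $t\le1$,
\[
0\le X(t,x)\le\rho\quad\text{a.e. on }B.
\]
As $t\downarrow0$, $X(t,x)$ tends to $x$ in $H^{-1}$ and stays bounded in $L^2$, so it tends to $x$ weakly in $L^2$. The last inequalities are preserved by weak limits, which proves \eqref{mushy}.

Now let $z\in S_\nu$. By Lemma \ref{jump}, $(x+kz,y+kz)\in\Sigma$ for all $k\ge1$, and these pairs have the same set $B$. Applying \eqref{mushy} to them gives $0\le x+kz\le\rho$ a.e.\ on $B$ for all $k$. So $z=0$ a.e.\ on $B$. By (\textbf{C2}$'$), $B$ is a null set.
\end{proof}

\subsection{Existence and support of invariant measures}
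\begin{prop}\label{KB}
Assume {\rm(\textbf{C1})} and fix $w\in E^2$. The measures $\pi_T=\frac1T\int_0^T\bQ_t^*\delta_w\,dt$, $T=1,2,\dots$, have a subsequence that converges weakly on $E^2$ to an invariant probability measure $\pi$ of $(\bQ_t)$. The first marginal $\mu$ of $\pi$ is invariant for $(Q_t)$, and $\mu(D(A))=1$.
\end{prop}
\begin{proof}
By \eqref{avg},
\[
\sup_T\int\big(\Psi(x)^\alpha+\Psi(y)^\alpha\big)\,\pi_T(dx\,dy)<\infty.
\]
The sets $\{\Psi\le R\}$ are compact subsets of $E$ by Lemma \ref{convex}, so $(\pi_T)$ is tight. A tight sequence on any metric space has a weakly convergent subsequence \cite[Theorem 5.1]{Bill}; let $\pi$ be its limit. For $f\in C_b(E^2)$ and $s>0$,
\[
|\pi_T(\bQ_sf)-\pi_T(f)|\le\frac{2s\sup|f|}T.
\]
Since $\bQ_sf\in C_b(E^2)$, the measure $\pi$ is invariant, and hence so is $\mu$. Since $\Psi$ is lower semicontinuous, the portmanteau theorem gives $\int\Psi^\alpha\,d\mu<\infty$. Thus $\mu(D(A))=1$.
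\end{proof}

\subsection{Convergence to the invariant measure}
\begin{proof}[Proof of Theorem \ref{thmB}]
Fix $w=(x,y)\in E^2$, and take $\pi_T$ and $\pi$ from Proposition \ref{KB}. By \eqref{mono}, $\|X(t,x)-X(t,y)\|_{-1}$ decreases almost surely to a limit $\zeta$. Letting $T\to\infty$ along the subsequence,
\[
\E\arctan\zeta=\lim_{t\to\infty}\bQ_tg(w)=\lim_T\pi_T(g)=\pi(g)=0,
\]
where the last equality is Proposition \ref{diag}. This proves (iii).

Let $\mu$ be an invariant measure with $\mu(D(A))=1$, as provided by Proposition \ref{KB}. Let $\lambda$ be any probability measure on $L^2$, and let $f$ be bounded and Lipschitz on $H^{-1}$. By (iii) and dominated convergence,
\[
|\lambda(Q_tf)-\mu(f)|\le\iint\E\big|f(X(t,x))-f(X(t,y))\big|\,\lambda(dx)\,\mu(dy)\to0
\]
as $t\to\infty$. This proves (ii). If $\lambda$ is itself invariant, then (ii) says that $\lambda=\mu$ as measures on $H^{-1}$, and therefore on $L^2$. This completes (i).
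\end{proof}

\end{document}
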